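\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\pt}{\partial_t}
\newcommand{\na}{\nabla}
\newcommand{\ve}{\varepsilon}
\newcommand{\Hax}{H_{\mathrm{ax}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spr}{spr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A short proof of non-uniqueness in law]{A short proof of non-uniqueness in law of Leray solutions to 3D forced stochastic Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

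\begin{abstract}
Bru\'e, Jin, Li and Zhang proved that Leray solutions of the Navier-Stokes equations on $\R^3$, with additive noise and a suitable adapted force, are not unique in law. We give a short, self-contained proof of this theorem, valid for all viscosity exponents below the Lions exponent. The two solutions obtained here are moreover global in the probabilistically strong sense and satisfy the energy equality. The instability comes from an explicit identity: the commutator of the linearized Euler operators at two swirling flows is self-adjoint and nonnegative on swirl-free fields. Golovkin's choice of the force makes the rest of the argument linear. No unstable vortex, nonlinear fixed point or theory of martingale solutions is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
Finite-energy weak solutions of the three-dimensional Navier-Stokes equations (NSE) obeying the energy inequality go back to Leray \cite{Leray} and Hopf \cite{Hopf}. Albritton, Bru\'e and Colombo \cite{ABC} showed that an external force can make them non-unique. Since noise restores uniqueness for many differential equations, one may ask whether it does so here.

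We consider the forced stochastic NSE on $\R^3$,
\begin{equation}\label{SNSE}
 \dif v-\Delta v\,\dif t+\dv(v\otimes v)\,\dif t+\na p\,\dif t=f\,\dif t+\dif w,
 \qquad \dv v=0 .
\end{equation}
The noise is a $\mathcal Q$-Wiener process on a filtered probability space $(\Omega,(\mathcal F_t),\mathbb P)$,
\[
 w(t)=\sum_{j\ge1}\sqrt{\gamma_j}\,\beta_j(t)\,\psi_j ,\qquad \sum_{j\ge 1}\gamma_j<\infty .
\]
Here the $\beta_j$ are independent Brownian motions, $(\psi_j)$ is an orthonormal basis of $H^N\cap L^2_\sigma$ with $N>5/2$, and $L^2_\sigma$ is the space of divergence-free fields in $L^2$. Our purpose is to give a short proof of the following theorem of Bru\'e, Jin, Li and Zhang \cite[Theorem 1.1]{BJLZ}. Leray solutions are defined in Definition \ref{Def-Leray}.

\begin{theorem}[Non-uniqueness in law of Leray solutions]\label{Thm-Law}
There is an $(\mathcal F_t)$-adapted force
$f\in L^2(\Omega;L^2_{\rm loc}H^{-1}_x)\cap L^2(\Omega;L^1_{\rm loc}L^2_x)$
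for which \eqref{SNSE} has two Leray solutions in the probabilistically weak sense that start from zero and have different laws. In particular, joint uniqueness in law fails.
\end{theorem}

The same argument treats the hyper-viscous equations
\begin{equation}\label{HSNSE}
 \dif v+(-\Delta)^\alpha v\,\dif t+\dv(v\otimes v)\,\dif t+\na p\,\dif t=f\,\dif t+\dif w,
 \qquad \dv v=0 .
\end{equation}
It gives the following stronger statement, which contains Theorem \ref{Thm-Law} and its hyper-viscous version \cite[Theorem 1.2]{BJLZ}.

\begin{theorem}[Global pathwise non-uniqueness below the Lions exponent]\label{Thm-Main}
Let $1\le\alpha<5/4$. There are a progressively measurable force $f$ and two probabilistically strong Leray solutions $v_+,v_-$ of \eqref{HSNSE} on $[0,\infty)$, starting from zero, with the following properties.
\begin{enumerate}
\item[$(i)$] $f(t)$ and $v_\pm(t)$ are Borel functions of $w|_{[0,t]}$, and for all finite $T>0$ and $p\ge1$,
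\begin{align*}
 f&\in L^p\big(\Omega;L^2(0,T;H^{-\alpha})\cap L^1(0,T;L^2)\big),\\
 v_\pm&\in L^p\big(\Omega;C([0,T];L^2_\sigma)\cap L^2(0,T;H^{\alpha})\big).
\end{align*}
\item[$(ii)$] Both solutions satisfy the energy inequality \eqref{energy} with equality.
\item[$(iii)$] There are deterministic times $\tau_n\downarrow0$ such that $\E v_+(\tau_n)\ne\E v_-(\tau_n)$ for all $n$. Almost surely, $v_+(\tau_n)\ne v_-(\tau_n)$ for all large $n$.
\end{enumerate}
\end{theorem}

\subsection{Optimality}
The range of $\alpha$ cannot be extended upwards, because \eqref{HSNSE} is well-posed for $\alpha\ge5/4$; see \cite[Theorem 1.3]{BJLZ}. In our proof the threshold appears as the sign of the exponent in \eqref{scaling}. We do not revisit the well-posedness results of \cite{BJLZ}.

\subsection{Comparison with existing results}
Jia and \v Sver\'ak \cite{JS} proposed to derive non-uniqueness from the instability of a self-similar flow. In \cite{ABC} such a flow is obtained by bending the unstable planar vortex of Vishik \cite{Vishik} into a ring and then adding viscosity by a singular perturbation argument. Khor, Miao and Su \cite{KMS} extended this to fractional dissipation, and simpler constructions of the planar vortex were given in \cite{CFMS,DM}.

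The proof in \cite{BJLZ} starts from the same ring. A nonlinear fixed point yields a second solution up to a stopping time. That solution is then continued by constructing martingale solutions, proving their stability and gluing probability measures. Hofmanov\'a, Zhu and Zhu \cite{HZZ} independently followed this route for linear multiplicative noise, and remarked that it applies to additive noise as well.

The nonlinear step can be avoided by a trick of Golovkin \cite{Golovkin}, which places the quadratic term of the perturbation in the force. It was revived by Dolce and Mescolini \cite{DM} and used for viscous equations by Mengual and Solera \cite{MS}. We borrow it from these works. In the stochastic setting it also removes the stopping time, since a linear equation can be solved for all times. As a consequence our force depends on the past of the noise, whereas the one built in \cite{BJLZ} depends only on its current value. Both are adapted, which is what Theorem \ref{Thm-Law} requires.

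For the unforced deterministic equations, non-uniqueness of Leray solutions has been established by Hou, Wang and Yang \cite{HWY} with computer assistance, by Hou, Qin, Song and Zhang \cite{HQSZ}, and by Buckmaster, Coiculescu and Li \cite{BCL}. That problem is much harder, as the background flow can no longer be chosen freely. The last two works share features with ours. The cascade in \cite{HQSZ} is driven by the centrifugal instability of swirls at geometrically spaced scales. The work \cite{BCL}, as described in \cite{GYSHA}, applies Floquet theory to a discretely self-similar vortex ring.

The ingredient that appears to be new is the identity in Lemma \ref{Lem-Bracket}, together with its use to produce an unstable flow. It rests on the coupling between radial and azimuthal velocity behind Rayleigh's criterion \cite{Rayleigh}. Generating a commutator by alternating two motions is a standard device of control theory; see \cite{AS} for Lie brackets in the control of the NSE. Alternating rapid stirring with pure diffusion is an old idea of dynamo theory \cite{Backus}, and the resulting mean effect is reminiscent of the kinetic alpha effect \cite{FSS}.

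None of these results is used below. Apart from elementary functional analysis, we rely on four textbook facts: Lions' theorem on linear parabolic equations, the analytic Fredholm theorem, Fernique's theorem and It\^o's formula. Taking $w=0$, one obtains a proof of the deterministic non-uniqueness of \cite{ABC} that does not use Vishik's vortex.

\section{Strategy of proof}

Fix $\alpha\in[1,5/4)$, put $A=(-\Delta)^\alpha$, and let $\Pi$ be the Helmholtz-Leray projection. We write $H$ for the complexification of $L^2_\sigma$, and $\|\cdot\|$ for both the $L^2$ norm and the operator norm. The spectral radius is denoted by $\spr$. We take all paths of $w$ to be continuous in $H^N$, and recall that $H^N\subset W^{1,\infty}\cap H^{2\alpha}$. The notion of solution is that of \cite{BJLZ}.

\begin{definition}[Leray solutions]\label{Def-Leray}
Let $f$ be a non-anticipating functional of the noise. A Leray solution of \eqref{HSNSE} starting from zero, in the probabilistically weak sense, consists of a filtered probability space, a $\mathcal Q$-Wiener process $w$ on it, and an adapted, weakly continuous $L^2_\sigma$-valued process $v$ such that for all $t\ge0$:
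\begin{itemize}
\item almost surely, in the sense of distributions,
\[
 v(t)=\int_0^t\Pi\big[-Av-\dv(v\otimes v)+f\big]\dif s+w(t);
\]
\item $\E\big(\sup_{s\le t}\|v(s)\|^2+\int_0^t\|v\|_{H^\alpha}^2\dif s\big)<\infty$;
\item the energy inequality holds:
\begin{equation}\label{energy}
 \E\|v(t)\|^2+2\E\int_0^t\|A^{1/2}v\|^2\dif s
 \le2\E\int_0^t(f,v)\,\dif s+t\sum_{j}\gamma_j\|\psi_j\|^2 .
\end{equation}
\end{itemize}
The solution is probabilistically strong if the space and the Wiener process are the prescribed ones.
\end{definition}

The proof has three steps.

\medskip
\noindent{\bf Step 1. Reduction to a linear equation.}
For divergence-free fields $b$ and $V$, set
\[
 L_bV:=-\Pi(b\cdot\na V+V\cdot\na b)=-\Pi\dv(b\otimes V+V\otimes b).
\]
Let $U=\bar u+w$, where $\bar u$ is a deterministic background flow. Following Golovkin, define
\begin{equation}\label{force}
 v_\pm:=U\pm V,\qquad f:=\pt\bar u+AU+\Pi\dv(U\otimes U+V\otimes V).
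\end{equation}
Expanding the quadratic term gives
\begin{equation}\label{Golovkin}
 \pt(v_\pm-w)+Av_\pm+\Pi\dv(v_\pm\otimes v_\pm)=f\pm(\pt V+AV-L_UV).
\end{equation}
It is therefore enough to find $\bar u$ with $\bar u(0)=0$ and a nonzero, adapted, sufficiently regular solution of
\begin{equation}\label{linear}
 \pt V+AV=L_{\bar u+w}V,\qquad V(0)=0 .
\end{equation}

\noindent{\bf Step 2. Instability.}
In Section \ref{Sec-Inst} we exhibit two swirling flows whose linearized operators have a large nonnegative commutator $K$ on swirl-free fields. By self-adjointness, $e^Ke^{-A}$ then has spectral radius larger than $2$. This operator is approximated by letting the fluid rest for almost a unit of time and then alternating the two flows rapidly. The instability survives a small dilation, so the same motion can be repeated on a geometric sequence of scales shrinking to the origin. This defines $\bar u$.

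\medskip
\noindent{\bf Step 3. Adding the noise.}
Seen at the small scales of $\bar u$, the noise is geometrically small. In Section \ref{Sec-Lin} the most unstable mode is corrected by an explicit series to a solution of \eqref{linear}. Section \ref{Sec-Proof} checks the integrability of the force and the energy equality.

\section{Instability of velocity operators}\label{Sec-Inst}

\subsection{Propagators}
A \emph{drift} on $[s,t]$ is a real divergence-free field $b\in C([s,t];W^{1,\infty})$. For $V\in H\cap H^1$ we have
\begin{equation}\label{Lb}
 \|L_bV\|\le\|b\|_{W^{1,\infty}}\|V\|_{H^1},\qquad
 \re(L_bV,V)\le\|\na b\|_{L^\infty}\|V\|^2 .
\end{equation}
Hence the form of $A-L_b$ is bounded on $H\cap H^\alpha$, and coercive after adding a constant. For such forms, Lions' theorem \cite[Chapter 3]{LM} states that, given $V(s)\in H$ and $g\in L^2(s,t;H)$, the equation
\begin{equation}\label{lin-g}
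 \pt V+AV=L_bV+g
\end{equation}
has a unique solution in $C([s,t];H)\cap L^2(s,t;H^\alpha)$, and that the energy identity holds. By \eqref{Lb}, the field $Y=\exp(-\int_s^\cdot\|\na b\|_{L^\infty})V$ satisfies $\frac12\frac{\dif}{\dif t}\|Y\|^2+\|A^{1/2}Y\|^2\le\|g\|\|Y\|$. Therefore
\begin{equation}\label{apriori}
 \|V\|_{C([s,t];H)}+\|A^{1/2}V\|_{L^2(s,t;H)}
 \le2e^{\int_s^t\|\na b\|_{L^\infty}}\big(\|V(s)\|+\|g\|_{L^1(s,t;H)}\big).
\end{equation}
We denote by $S_b(t,s)$ the map $V(s)\mapsto V(t)$ when $g=0$.

\begin{lemma}[Continuity and compactness]\label{Lem-Prop}
\leavevmode
\begin{enumerate}
\item[$(i)$] Let $b,z$ be drifts on $[s,t]$ and $\delta=\|z\|_{C([s,t];W^{1,\infty})}$. Then
\[
 \|S_{b+z}(t,s)-S_b(t,s)\|\le C\delta e^{C\delta},
\]
where $C$ depends only on $b$ and $t-s$.
\item[$(ii)$] If $b\in C_c^\infty((0,1)\times\R^3)$ is a drift, then $S_b(1,0)-e^{-A}$ is compact on $H$.
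\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ Let $V=S_b(\cdot,s)V_0$. The difference $S_{b+z}(\cdot,s)V_0-V$ solves \eqref{lin-g} with drift $b+z$, zero datum and $g=L_zV$. By \eqref{Lb} and \eqref{apriori}, $\|g\|_{L^1(s,t;H)}\le C\delta\|V_0\|$. A second use of \eqref{apriori} gives the claim.

$(ii)$ By Duhamel's formula,
\[
 S_b(1,0)-e^{-A}=\int_0^1e^{-(1-t)A}L_{b(t)}S_b(t,0)\,\dif t .
\]
The operator $e^{-(1-t)A}L_{b(t)}$ is a multiplication by $b(t)\in L^2$, followed by a Fourier multiplier whose symbol is bounded by $C|\xi|e^{-(1-t)|\xi|^{2\alpha}}\in L^2$. So it is Hilbert-Schmidt. Its Hilbert-Schmidt norm is bounded in $t$, because $b$ vanishes near $t=1$. Hence the integral is Hilbert-Schmidt too.
\end{proof}

\subsection{Swirl operators}
We use cylindrical coordinates $(r,\theta,x_3)$, with frame $e_r,e_\theta,e_3$. Let $\Hax\subset H$ be the subspace of axisymmetric fields, and $H_0\subset\Hax$ the subspace of those without swirl, that is, with $V^\theta=0$. An axisymmetric field has no swirl exactly when it is invariant under the reflection $x_2\mapsto-x_2$. Since $\Pi$ and $e^{-tA}$ commute with orthogonal transformations, they preserve both axisymmetry and this further property. Axisymmetric fields of the form $he_\theta$ are divergence-free, so they are fixed by $\Pi$.

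Consider a swirling flow $u=a\,e_3\times x=ar\,e_\theta$, where $a\in C_c^\infty(\R^3)$ is real and axisymmetric. Every $V\in\Hax$ satisfies $(e_3\times x)\cdot\na V=e_3\times V$, whence
\begin{equation}\label{swirl}
 L_uV=-\Pi\big[2a\,e_3\times V+(V\cdot\na a)\,e_3\times x\big].
\end{equation}
No derivative falls on $V$. Thus $L_u$ is a bounded operator on $\Hax$, and also on $\Hax\cap H^3$.

Given a real radial function $\chi\in C_c^\infty(\R^3)$, define
\[
 a_1=r^2\chi,\qquad a_2=\chi,\qquad u_i=a_i\,e_3\times x,\qquad L_i=L_{u_i}|_{\Hax},
\]
and let $K:=L_1L_2-L_2L_1$.

\begin{lemma}[A nonnegative commutator]\label{Lem-Bracket}
For $V\in H_0$,
\begin{equation}\label{bracket}
 KV=4\,\Pi\big(r^2\chi^2\,V^re_r\big).
\end{equation}
Moreover, $\chi$ can be chosen so that $\spr(e^Ke^{-A})>2$ on $\Hax$.
\end{lemma}

\begin{proof}
Since $e_3\times e_r=e_\theta$ and $e_3\times e_\theta=-e_r$, formula \eqref{swirl} gives, for $V\in H_0$ and $he_\theta\in\Hax$,
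\[
 L_iV=-(2a_iV^r+rV\cdot\na a_i)\,e_\theta,\qquad L_i(he_\theta)=2\Pi(a_ih\,e_r).
\]
The terms containing $a_1a_2V^r$ cancel in the commutator, which leaves
\[
 KV=2\Pi\big[r\,V\cdot(a_2\na a_1-a_1\na a_2)\,e_r\big].
\]
As $a_2\na a_1-a_1\na a_2=2r\chi^2e_r$, this is \eqref{bracket}. In particular, $K$ maps $H_0$ into itself and is self-adjoint there, with
\[
 (KV,V)=4\int_{\R^3}r^2\chi^2|V^r|^2\,\dif x\ge0 .
\]

Fix a unit vector $\phi\in H_0$ and let $V=e^{-A/2}\phi\ne0$. Then $V^r\not\equiv0$. Otherwise $\dv V=0$ would make $V$ independent of $x_3$, which is impossible for a nonzero field in $L^2$. We may thus choose $\chi$ so that $(KV,V)>2$. On the invariant subspace $H_0$, the operator $e^{-A/2}e^Ke^{-A/2}$ is self-adjoint and $e^K\ge K$. Hence, on $H_0$,
\[
 \spr(e^Ke^{-A})=\spr(e^{-A/2}e^Ke^{-A/2})\ge(e^KV,V)>2 .
\]
The spectral radius on $\Hax$ is at least as large.
\end{proof}

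From now on $\chi$ is fixed in this way.

\begin{lemma}[Realization by pulses]\label{Lem-Pulse}
There are axisymmetric drifts $b_n\in C_c^\infty((0,1)\times\R^3)$ such that $S_{b_n}(1,0)\to e^Ke^{-A}$ in the operator norm of $\Hax$.
\end{lemma}

\begin{proof}
Put $\sigma=n^{-1/2}$. Since $L_1$ and $L_2$ are bounded, Taylor's formula gives, in operator norm,
\[
 Q_n:=\big(e^{\sigma L_1}e^{\sigma L_2}e^{-\sigma L_1}e^{-\sigma L_2}\big)^n
 =\big(I+n^{-1}K+O(n^{-3/2})\big)^n\longrightarrow e^K .
\]
Fix $n$, let $0<\ve\le1/2$, and divide $[1-\ve,1]$ into $4n$ intervals. On each of them take a smooth nonnegative function of time, supported in the interior and with integral $\sigma$. Multiply these functions by $-u_2,-u_1,u_2,u_1$ in cyclic order, and let $b$ be the sum. Below, $C_n$ denotes constants independent of $\ve$. Note that $\int_0^1\|\na b\|_{L^\infty}\dif t\le C_n$, and that $S_b$ preserves $\Hax$ by uniqueness.

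Let $V_0\in\Hax$ and $V=S_b(\cdot,0)V_0$. On $[1-\ve,1]$, solve the ordinary differential equation
\[
 \pt Y=L_bY,\qquad Y(1-\ve)=V(1-\ve)=e^{-(1-\ve)A}V_0,
\]
in $\Hax\cap H^3$. Then $Y(1)=Q_ne^{-(1-\ve)A}V_0$ and $\|AY\|\le C\|Y\|_{H^3}\le C_n\|V_0\|$. The difference $V-Y$ solves \eqref{lin-g} on $[1-\ve,1]$ with zero datum and $g=-AY$. So \eqref{apriori} yields $\|V(1)-Y(1)\|\le C_n\ve\|V_0\|$. Since $\|e^{-(1-\ve)A}-e^{-A}\|\le C\ve$, we obtain
\[
 \|S_b(1,0)-Q_ne^{-A}\|\le C_n\ve\quad\text{on }\Hax .
\]
Take $b_n=b$, with $\ve$ so small that $C_n\ve\le1/n$.
\end{proof}

\subsection{Dilations}
Let $D_\lambda V(x)=\lambda^{3/2}V(\lambda x)$. These operators are unitary on $H$ and on $\Hax$. They tend to the identity as $\lambda\to1$, though only strongly. The following standard perturbation argument handles this.

\begin{lemma}[Persistence of unstable eigenvalues]\label{Lem-Spec}
On a complex Hilbert space, let $\|R\|\le1$ and let $E$ be compact.
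\begin{enumerate}
\item[$(i)$] The spectrum of $R+E$ in $\{|z|>1\}$ consists of isolated eigenvalues.
\item[$(ii)$] Suppose that $\|R_n\|\le1$, $R_n\to R$ strongly and $E_n\to E$ in norm. If $\spr(R+E)>2$, then $\spr(R_n+E_n)>2$ for all large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $|z|>1$ we have $z-R-E=(z-R)F(z)$, where
\[
 F(z)=I-\sum_{j\ge0}z^{-j-1}R^jE .
\]
The function $F-I$ is holomorphic with compact values, and $F(z)$ is invertible for large $z$. By the analytic Fredholm theorem \cite[Theorem VI.14]{RS}, such a function is invertible outside a discrete set, at whose points it has a nontrivial kernel. This proves $(i)$.

Define $F_n$ in the same way from $R_n$ and $E_n$. Since $E$ is compact, $R_n^jE_n\to R^jE$ in norm for each $j$. So $F_n\to F$ in norm, uniformly on $\{|z|\ge2\}$. Choose an eigenvalue $z_0$ of $R+E$ with $|z_0|>2$, and a closed disc in $\{|z|>2\}$, centered at $z_0$, on whose boundary $F$ is invertible. For large $n$ the inverses $F_n^{-1}$ exist and are uniformly bounded on that boundary. Suppose that $\spr(R_n+E_n)\le2$ along a subsequence. Then $F_n^{-1}$ is holomorphic near the whole disc, and the maximum principle bounds $F_n(z_0)^{-1}$ uniformly. Hence $F(z_0)$ is invertible, a contradiction.
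\end{proof}

\begin{theorem}[Instability of the rescaled propagator]\label{Thm-Inst}
There are a drift $b\in C_c^\infty((0,1)\times\R^3)$ and $\lambda>1$ such that the operator $M=D_\lambda S_b(1,0)$ on $H$ has an eigenvalue $\mu$ with
\[
 |\mu|=\spr(M)>\lambda^{2\alpha}.
\]
\end{theorem}

\begin{proof}
Let $\lambda_n=1+1/n$ and consider, on $\Hax$,
\[
 R_n=D_{\lambda_n}e^{-A},\qquad E_n=D_{\lambda_n}\big(S_{b_n}(1,0)-e^{-A}\big).
\]
Then $\|R_n\|\le1$ and $R_n\to e^{-A}$ strongly. By Lemmas \ref{Lem-Prop}$(ii)$ and \ref{Lem-Pulse}, the operator $E=e^Ke^{-A}-e^{-A}$ is compact, and therefore $E_n\to E$ in norm. Lemmas \ref{Lem-Bracket} and \ref{Lem-Spec}$(ii)$ give $\spr(R_n+E_n)>2>\lambda_n^{2\alpha}$ for some $n$.

Take $b=b_n$ and $\lambda=\lambda_n$. The restriction of $M$ to $\Hax$ is $R_n+E_n$, so $\spr(M)>2$ on $H$ as well. By Lemma \ref{Lem-Prop}$(ii)$, $M$ is a compact perturbation of the contraction $D_\lambda e^{-A}$ on all of $H$. By Lemma \ref{Lem-Spec}$(i)$, its spectral radius is attained at an eigenvalue.
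\end{proof}

\section{Pathwise non-uniqueness for the linear equation}\label{Sec-Lin}

Fix $b,\lambda,M,\mu$ as in Theorem \ref{Thm-Inst}, and write $D=D_\lambda$ and $q=\lambda^{2\alpha}$. For $k\in\mathbb Z$ let
\[
 t_k=\frac{q^k}{q-1},\qquad I_k=[t_k,t_{k+1}].
\]
The interval $I_k$ has length $q^k$, and these intervals cover $(0,\infty)$. The background flow is defined by $\bar u(0)=0$ and
\begin{equation}\label{ubar}
 \bar u(t_k+q^ks,x)=\lambda^{-(2\alpha-1)k}\,b(s,\lambda^{-k}x),\qquad s\in[0,1],\ k\in\mathbb Z .
\end{equation}
It is smooth for $t>0$. As before, $U=\bar u+w$.

In the rest of the paper, $T=t_J$ with $J\in\mathbb N$ arbitrary, and
\[
 m:=\sup_{t\le T}\|w(t)\|_{H^N}.
\]
Constants $C$ are deterministic. They may depend on $J$, but not on the indices $j,k\le J$. Fernique's theorem \cite[Chapter 2]{DZ} states that the squared norm of a centered Gaussian variable in a separable Banach space has a finite exponential moment. Applied in $C([0,T];H^N)$, it gives
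\begin{equation}\label{Fernique}
 \E e^{Cm}<\infty\quad\text{for every }C>0 .
\end{equation}

\begin{proposition}[A nonzero solution starting from zero]\label{Prop-V}
Equation \eqref{linear} has a real solution $V$ on $[0,\infty)$ such that $V(t)\in H$ is a continuous function of $w|_{[0,t]}$ and, for every $T$ as above,
\begin{equation}\label{V-est}
 \|V\|_{C([0,T];H^\alpha)}+\|V\|_{L^2(0,T;H^{2\alpha})}+\|\pt V\|_{L^2(0,T;H)}\le Ce^{Cm}.
\end{equation}
Moreover, there are deterministic times $\tau_n\downarrow0$ such that $\E V(\tau_n)\ne0$ for all $n$ and, almost surely, $V(\tau_n)\ne0$ for all large $n$.
\end{proposition}

\begin{proof}
We first construct a complex solution and take its real part at the end.

\smallskip
\textit{$(i)$ Rescaling.}
A field $V$ solves $\pt V+AV=L_UV$ on $I_k$ if and only if $s\mapsto D^kV(t_k+q^ks)$ solves the same equation on $[0,1]$ with drift $b+w_k$, where
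\[
 w_k(s,x)=\lambda^{(2\alpha-1)k}\,w(t_k+q^ks,\lambda^kx).
\]
Writing $V(t_k)=\mu^kD^{-k}y_k$, we see that the solutions on $(0,\infty)$ correspond to the sequences $(y_k)_{k\in\mathbb Z}$ in $H$ with
\begin{equation}\label{recursion}
 y_{k+1}=B_ky_k,\qquad B_k:=\mu^{-1}DS_{b+w_k}(1,0).
\end{equation}
Let $B=\mu^{-1}M$. Then $\spr(B)=1$, and $B\eta=\eta$ for a unit vector $\eta\in H$. Since $2\alpha-1\ge1$, we have $\|w_k\|_{C([0,1];W^{1,\infty})}\le C\lambda^km$ for $k<J$. Lemma \ref{Lem-Prop}$(i)$ then gives
\begin{equation}\label{Bk}
 \|B_k-B\|\le C\lambda^km\,e^{C\lambda^km},\qquad k<J .
\end{equation}

\textit{$(ii)$ Solution of the recursion.}
Put $\vartheta=\sqrt\lambda>1$. As $\spr(B)=1$, the norm $|y|_*=\sup_{n\ge0}\vartheta^{-n}\|B^ny\|$ is equivalent to that of $H$, and $|B|_*\le\vartheta$. By \eqref{Bk} and the inequality $1+x\le e^x$, we get $|B_k|_*\le\vartheta e^{C\lambda^km}$. Since $\sum_{k<J}\lambda^k<\infty$, it follows that
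\[
 \|B_{k-1}\cdots B_j\|\le Ce^{Cm}\vartheta^{k-j},\qquad j\le k\le J,
\]
where an empty product is the identity. Define
\begin{equation}\label{series}
 y_k:=\eta+\sum_{j<k}B_{k-1}\cdots B_{j+1}(B_j-B)\eta .
\end{equation}
For $k\le J$, the term of index $j$ is bounded by $Ce^{Cm}\vartheta^{k-j}\lambda^j=Ce^{Cm}\lambda^k\vartheta^{-(k-j)}$. So the series converges, and
\begin{equation}\label{yk}
 \|y_k-\eta\|\le Ce^{Cm}\lambda^k,\qquad k\le J .
\end{equation}
Formula \eqref{series} does not involve $J$, so it defines $y_k$ for all $k\in\mathbb Z$. The recursion \eqref{recursion} follows from $B_k\eta=\eta+(B_k-B)\eta$. The corresponding solution is
\[
 V(t)=S_U(t,t_k)\,\mu^kD^{-k}y_k,\qquad t\in I_k .
\]
By Lemma \ref{Lem-Prop}$(i)$, each term of \eqref{series} is a continuous function of $w|_{[0,t_k]}$, and the series converges uniformly on bounded sets of paths. Hence $V(t)$ is a continuous function of $w|_{[0,t]}$.

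\smallskip
\textit{$(iii)$ Estimates.}
Let $k<J$. By \eqref{ubar}, $\|U\|_{W^{1,\infty}}\le C(1+m)q^{-k}$ on $I_k$, an interval of length $q^k$. Thus \eqref{apriori} and \eqref{yk} yield
\[
 \|V\|_{C(I_k;H)}+\|V\|_{L^2(I_k;H^1)}\le Ce^{Cm}|\mu|^k ,
\]
and then \eqref{Lb} gives
\[
 \|L_UV\|_{L^2(I_k;H)}\le Ce^{Cm}(|\mu|/q)^k .
\]
Since $|\mu|>q>1$, we conclude that $V(t)\to0$ in $H$ as $t\downarrow0$ and that $\|L_UV\|_{L^2(0,T;H)}\le Ce^{Cm}$. So $V$ solves the heat equation $\pt V+AV=g$ with zero datum and source $g=L_UV\in L^2(0,T;H)$. Testing the Fourier transform of this equation with $(1+|\xi|^{2\alpha})\widehat V$ gives \eqref{V-est}.

\smallskip
\textit{$(iv)$ Non-triviality.}
Let $\zeta=\mu/|\mu|$. We have $\|\re(\zeta^k\eta)\|^2+\|\im(\zeta^k\eta)\|^2=1$. Replacing $\eta$ by $i\eta$ if necessary, we may assume that $\|\re(\zeta^k\eta)\|\ge1/2$ for infinitely many $k<0$. By \eqref{yk},
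\[
 \big\||\mu|^{-k}D^k\re V(t_k)-\re(\zeta^k\eta)\big\|\le Ce^{Cm}\lambda^k .
\]
As $k\to-\infty$, the right-hand side tends to zero for every path, and also in expectation by \eqref{Fernique}. The equation has real coefficients, so $\re V$ is the required solution. The $\tau_n$ are the times $t_k$ with $k$ as above and sufficiently negative.
\end{proof}

\section{Proof of main results}\label{Sec-Proof}

\subsection{Proof of Theorem \ref{Thm-Main}}
Take $\bar u$ from \eqref{ubar} and $V$ from Proposition \ref{Prop-V}. Define $v_\pm$ and $f$ by \eqref{force}, with $f(0)=0$. At time $t$ these are Borel functions of $w|_{[0,t]}$. The paths of $f$ are continuous in $H^{-1}$ for $t>0$, so $f$ is progressively measurable.

\smallskip
\textit{$(i)$ Integrability.}
The deterministic part of the force is
\[
 \bar f=\pt\bar u+A\bar u+\Pi\dv(\bar u\otimes\bar u).
\]
A change of variables in \eqref{ubar} shows that
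\begin{equation}\label{scaling}
\begin{aligned}
 &\|\bar u\|_{C(I_k;L^2)}+\|A^{1/2}\bar u\|_{L^2(I_k;L^2)}+\|\pt\bar u\|_{L^1(I_k;L^2)}\\
 &\qquad+\|\bar f\|_{L^1(I_k;L^2)}+\|\bar f\|_{L^2(I_k;\dot H^{-\alpha})}
 =c\,\lambda^{(\frac52-2\alpha)k},
\end{aligned}
\end{equation}
with $c$ independent of $k$. This constant is finite because $b$ is smooth and compactly supported, and $C_c^\infty(\R^3)\subset\dot H^{-\alpha}$ for $\alpha<3/2$. Since $\alpha<5/4$, the right-hand side is summable over $k<J$. Hence all five norms are finite on $(0,T)$, and $\bar u(t)\to0$ in $L^2$ as $t\downarrow0$.

The rest of the force is
\[
 f-\bar f=Aw+\Pi\big(w\cdot\na w+\bar u\cdot\na w+w\cdot\na\bar u+V\cdot\na V\big).
\]
By Sobolev's embedding,
\[
 \|f-\bar f\|\le C\big(m+m^2+m\|\bar u\|_{H^1}+\|V\|_{H^1}\|V\|_{H^2}\big).
\]
Therefore \eqref{V-est} and \eqref{scaling} give $\|f-\bar f\|_{L^2(0,T;L^2)}\le Ce^{Cm}$. Altogether,
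\[
 \|f\|_{L^2(0,T;H^{-\alpha})\cap L^1(0,T;L^2)}+\|v_\pm\|_{C([0,T];L^2)\cap L^2(0,T;H^\alpha)}\le Ce^{Cm},
\]
and assertion $(i)$ follows from \eqref{Fernique}.

\smallskip
\textit{$(ii)$ Equation and energy equality.}
We have
\[
 v_\pm(t)=\int_0^tg_\pm\,\dif s+w(t),\qquad g_\pm=\pt\bar u\pm\pt V\in L^1(0,T;L^2_\sigma).
\]
By \eqref{Golovkin} and \eqref{linear}, $g_\pm=f-Av_\pm-\Pi\dv(v_\pm\otimes v_\pm)$. So both $v_+$ and $v_-$ solve \eqref{HSNSE} with force $f$ and zero datum. For almost every $t$ we have $v_\pm(t)\in H^{2\alpha}$, so that $(v_\pm\cdot\na v_\pm,v_\pm)=0$ and
\[
 (g_\pm,v_\pm)=(f,v_\pm)-\|A^{1/2}v_\pm\|^2 .
\]
It\^o's formula for the squared norm in the Hilbert space $L^2_\sigma$ \cite[Chapter 4]{DZ} reads
\[
 \|v_\pm(t)\|^2=2\int_0^t(g_\pm,v_\pm)\,\dif s+2\int_0^t(v_\pm,\dif w)+t\sum_j\gamma_j\|\psi_j\|^2 .
\]
By $(i)$, all terms are integrable and the stochastic integral is a martingale. Taking expectations gives \eqref{energy} with equality. Thus $v_\pm$ are probabilistically strong Leray solutions.

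\smallskip
\textit{$(iii)$ Distinctness.}
Since $v_+-v_-=2V$, assertion $(iii)$ is the last part of Proposition \ref{Prop-V}. \qed

\subsection{Proof of Theorem \ref{Thm-Law}}
Apply Theorem \ref{Thm-Main} with $\alpha=1$ and $p=2$. Probabilistically strong solutions are in particular probabilistically weak ones. As $v_+(\tau_1)$ and $v_-(\tau_1)$ have different expectations, the laws of $v_+$ and $v_-$ differ. So do the joint laws of $(v_+,w)$ and $(v_-,w)$. \qed

\end{document}
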